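# A short self-contained proof of Zindulka's theorem on additive sets and fractal dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zindulka characterized the null-additive, (T′), meager-additive, $\mathcal E$-additive and strongly null subsets of $2^\omega$ by the fractal dimensions of their uniformly continuous images. His proof relies on theorems of Shelah, Pawlikowski, Bartoszyński–Shelah and Galvin–Mycielski–Solovay. We give a short proof of the whole theorem that uses none of them. The null-additive and $\mathcal E$-additive cases follow from a single greedy construction, based on a paraboloid over a finite field.

## 1. Introduction

### The theorem

Let $G=2^\omega$, with addition modulo 2, the usual metric, and the product measure $\mu$. Let $\mathcal N$ and $\mathcal M$ be the ideals of null and meager sets, and let $\mathcal E$ be the σ-ideal generated by the closed null sets. "Almost all" means "all but finitely many". A set $X\subseteq G$ is:

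- *$\mathcal J$-additive* if $X+B\in\mathcal J$ for every $B\in\mathcal J$;
- *strongly null* if $X+M\ne G$ for every $M\in\mathcal M$;
- a *(T′)-set* [NW] if there is $g\in\omega^\omega$ with the following property. For every nondecreasing unbounded $f\in\omega^\omega$ there are an infinite $J\subseteq\omega$ and sets $H_n\subseteq 2^{[f(n),f(n+1))}$ with $|H_n|\le g(n)$, such that each $x\in X$ satisfies $x{\restriction}[f(n),f(n+1))\in H_n$ for almost all $n\in J$.

For a metric space $Y$, let $\widehat Y$ be its completion, and let $\nu(Y,\delta)$ be the least number of sets of diameter at most $\delta$ that cover $Y$. The box dimensions $\overline{\dim}_B Y$ and $\underline{\dim}_B Y$ are the upper and lower limits of $\log\nu(Y,\delta)/|\log\delta|$ as $\delta\to0$. We number the packing, directed lower packing, upper Hausdorff and Hausdorff dimensions as follows:

$$
\begin{aligned}
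\dim_1Y&=\inf\{\sup\nolimits_k\overline{\dim}_BY_k:\ Y=\textstyle\bigcup_k Y_k\},\\
\dim_2Y&=\inf\{\sup\nolimits_k\underline{\dim}_BY_k:\ Y=\textstyle\bigcup_k Y_k,\ Y_1\subseteq Y_2\subseteq\cdots\},\\
\dim_3Y&=\inf\{\dim_HF:\ Y\subseteq F\subseteq\widehat Y,\ F\text{ is }\sigma\text{-compact}\},\\
\dim_4Y&=\dim_HY.
\end{aligned}
$$

The empty set has dimension 0. Call $X$ *$i$-null* if $\dim_i\varphi(X)=0$ for every uniformly continuous map $\varphi$ from $X$ into a metric space. For $i=1,2,3,4$, these are the $\mathcal P$-null, $\underrightarrow{\mathcal P}$-null, $\overline{\mathcal H}$-null and $\mathcal H$-null sets of [Z1].

**Theorem** (Zindulka [Z1, Theorem 1.1]). *For subsets of $2^\omega$,*

$$
\begin{array}{ccccccc}
1\text{-null}&\Rightarrow&2\text{-null}&\Rightarrow&3\text{-null}&\Rightarrow&4\text{-null}\\
\Updownarrow&&\Updownarrow&&\Updownarrow&&\Updownarrow\\
\mathcal N\text{-additive}&\Rightarrow&(\mathrm T')&\Rightarrow&\mathcal M\text{-additive}&\Rightarrow&\text{strongly null}\\
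&&&&\Updownarrow\\
&&&&\mathcal E\text{-additive}
\end{array}
$$

### Earlier proofs

Shelah [S] proved that $\mathcal N$-additive sets are $\mathcal M$-additive, and Nowik and Weiss [NW] placed (T′) between the two. The proof of the full diagram in [Z1] develops four families of fractal measures with arbitrary gauges, together with estimates for Cartesian products. It also imports five results:

1. Shelah's characterization of $\mathcal N$-additive sets [S];
2. Shelah's characterization of $\mathcal M$-additive sets [S];
3. Pawlikowski's theorem on sums with closed null sets [P];
4. the Bartoszyński–Shelah description of a base of $\mathcal E$ [BS1];
5. the Galvin–Mycielski–Solovay theorem [GMS].

The published treatment of the third column [Z2] also uses Shelah's and Pawlikowski's theorems. In [Z3], the characterization of $\mathcal M$-additivity is proved directly for locally compact Polish groups with an invariant metric, using a base of the meager ideal and an inclusion criterion for its members. The most recent proof of the first column that I know of [Z4] still obtains the hard direction from result 1.

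### What is new

The contribution is the proof. It needs no general gauges, no product inequalities, and none of results 1–5. Its only tools are regularity of $\mu$, the Baire category theorem, Chebyshev's inequality and the first Borel–Cantelli lemma. There are three simplifications.

- **One greedy construction (Lemma 3) replaces both results 1 and 3.** The two conclusions come from the limsup and the liminf of the same sequence of sets.
- **One Baire category argument (Lemma 5) replaces both results 2 and 4.** No base of $\mathcal M$ or $\mathcal E$ is needed, and hence no inclusion criterion.
- **One covering lemma (Lemma 1) treats all four dimensions.** It also gives the (T′) column at once.

Several ingredients are known. Lemma 1 is a variant of the covering characterizations in [Z1], whose Hausdorff case goes back to Besicovitch [B]. Section 3 uses standard arguments; its category part is the Galvin–Mycielski–Solovay argument, with σ-compact supersets as in [Z3]. Testing additivity against sets with independent translates goes back to [S] and [P], and [BS2] has a probabilistic construction of such sets. The set in Lemma 2 is a classical relative difference set of Maiorana–McFarland type (cf. [M]).

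## 2. Dimensions and covers

A *partition* is a sequence of integers $0=a_0<a_1<\cdots$. Given a partition, put $G_n=2^{[a_{n-1},a_n)}$ for $n\ge1$, and write each $x\in G$ as a sequence of blocks $(x_1,x_2,\dots)$ with $x_n\in G_n$. An *$n$-cylinder* is a set $[s_1,\dots,s_n]$ obtained by fixing the first $n$ blocks. The 0-cylinder is $G$.

The partition is *admissible* if $a_n-a_{n-1}$ is an odd multiple of $n$ for every $n\geq1$. This condition is used only to apply Lemma 2.

Let $(C_n)_{n\ge1}$ be a sequence in which each $C_n$ is a union of $n$-cylinders. Call it

- *thin* if each $C_n$ consists of at most $2^n$ of them;
- *$w$-narrow*, for $w\in\omega^\omega$, if each $C_n$ has at most $w(n)$ of them inside any one $(n-1)$-cylinder.

As usual, $\liminf C_n$ and $\limsup C_n$ consist of the points lying in almost all $C_n$ and in infinitely many $C_n$, respectively. Say that $(C_n)$ *$i$-covers* $X$ if the $i$-th of these conditions holds:

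1. $X\subseteq\liminf C_n$;
2. $X\subseteq\liminf_{n\in J}C_n$ for some infinite $J$;
3. $X\subseteq F\subseteq\limsup C_n$ for some σ-compact $F$;
4. $X\subseteq\limsup C_n$.

In the constructions below, any $C_n$ left undefined is empty.

**Lemma 1.** *For $X\subseteq G$ and $i\in\{1,2,3,4\}$, the following are equivalent.*

*(a) $X$ is $i$-null.*

*(b) For every partition, some thin sequence $i$-covers $X$.*

*(c) There is $w$ such that, for every admissible partition, some $w$-narrow sequence $i$-covers $X$.*

*Proof.* **(a)⇒(b).** For $x\ne y$ put $d(x,y)=2^{-n}$, where $n$ is the number of initial blocks on which $x$ and $y$ agree. This metric induces the topology of the compact space $G$, so it is uniformly equivalent to the usual metric. Hence $\dim_i(X,d)=0$. Note that for $2^{-n}\le\delta<2^{-n+1}$ and $Y\subseteq (G,d)$, the number of $n$-cylinders meeting $Y$ is $\nu(Y,\delta)$.

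For $i=1$, write $X=\bigcup X_k$ with $\overline{\dim}_BX_k<1$. Taking finite unions, we may assume that the $X_k$ increase. Choose $n_1<n_2<\cdots$ so that, for every $n\ge n_k$, the set $X_k$ meets at most $2^n$ of the $n$-cylinders. For $n_k\le n<n_{k+1}$, let $C_n$ be the union of those cylinders.

For $i=2$, take increasing sets $X_k$ with union $X$ and $\underline{\dim}_BX_k<1$. For each $k$ the same bound now holds for infinitely many $n$. Choose $n_1<n_2<\cdots$ so that it holds for $X_k$ at $n=n_k$. Define $C_{n_k}$ as before and put $J=\{n_1,n_2,\dots\}$.

For $i=4$, note that a set with at least two points lies in a cylinder of the same diameter. Since $\dim_H(X,d)<1$, for each $k\ge1$ we can therefore cover $X$ by cylinders whose diameters sum to less than $2^{-k}$. Over all these covers together the diameters sum to less than 1, so at most $2^n$ of the cylinders are $n$-cylinders. Let $C_n$ be their union. The $k$-th cover uses only levels $n>k$, so $X\subseteq\limsup C_n$.

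For $i=3$, the completion of $(X,d)$ is its closure in $G$. Apply the preceding paragraph to a σ-compact $F\supseteq X$ with $\dim_H(F,d)<1$.

**(b)⇒(c).** Take $w(n)=2^n$.

**(c)⇒(a).** We may assume that $w\ge2$ and that $w$ is nondecreasing. Let $\varphi$ map $X$ uniformly continuously onto $Y$. Extend it to a uniformly continuous map $\overline X\to\widehat Y$, and write $\varphi(C)$ for $\varphi(C\cap\overline X)$.

Define an admissible partition recursively. Given $a_{n-1}$, put
$$b_n=2^{a_{n-1}}w(n)w(n+1),\qquad \delta_n=b_n^{-n},$$
and choose $a_n$ so large that the image of every $n$-cylinder has diameter at most $\delta_n$. The numbers $\delta_n$ decrease to 0.

Take $(C_n)$ from (c). Then $C_n$ consists of at most $b_n$ cylinders of level $n$, and $C_n\cap C_{n+1}$ consists of at most $b_n$ cylinders of level $n+1$.

For $i=1$, the sets $Y_m=\varphi(X\cap\bigcap_{n\ge m}C_n)$ cover $Y$. If $n\ge m$ and $\delta_{n+1}\le\delta<\delta_n$, then $\nu(Y_m,\delta)\le b_n\le\delta^{-1/n}$. Thus $\overline{\dim}_BY_m=0$.

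For $i=2$, the sets $Y_m=\varphi(X\cap\bigcap_{m\le n\in J}C_n)$ increase to $Y$. If $m\le n\in J$, then $\nu(Y_m,\delta_n)\le b_n=\delta_n^{-1/n}$. Thus $\underline{\dim}_BY_m=0$.

Finally, $\sum_n b_n\delta_n^s=\sum_n b_n^{1-sn}<\infty$ for every $s>0$. Hence $\varphi(\limsup C_n)$ has Hausdorff dimension 0. For $i=4$ this set contains $Y$. For $i=3$ it contains the σ-compact set $\varphi(F)\supseteq Y$. ∎

**The top row.** An $i$-cover is an $(i+1)$-cover; for $i=2$, take $F=\liminf_{n\in J}C_n$. By (b), every $i$-null set is therefore $(i+1)$-null.

**The second column.** Suppose $X$ is 2-null and $f$ is given. Apply (b) to a partition with $a_n\ge f(n+1)$ for $n\ge1$. The sets $H_n=\{x{\restriction}[f(n),f(n+1)):x\in C_n\}$ witness (T′) with $g(n)=2^n$.

Conversely, suppose $X$ is a (T′)-set and a partition is given. Take $f(n)=a_n$ and put $C_{n+1}=\{x:x_{n+1}\in H_n\}$ for $n\in J$. This gives (c) with $w(n+1)=g(n)$.

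## 3. From dimension to additivity

We use Lemma 1(b) and the following inclusions, valid for any sequences of sets:
$$
\begin{aligned}
\liminf C_n+\limsup U_n&\subseteq\limsup(C_n+U_n),\\
\limsup C_n+\liminf U_n&\subseteq\limsup(C_n+U_n).
\end{aligned}\tag{1}
$$

### Measure

Given clopen sets $U_n$ with $\mu(U_n)\le4^{-n}$, choose a partition for which each $U_n$ is a union of $n$-cylinders. If $(C_n)$ is thin, then $C_n+U_n$ is a union of at most $2^n$ translates of $U_n$. By Borel–Cantelli,
$$\limsup(C_n+U_n)\text{ is null.}\tag{2}$$

**1-null ⇒ $\mathcal N$-additive.** Let $N$ be null. Take clopen sets $V_1,V_2,\dots$ covering each point of $N$ infinitely often, with $\sum\mu(V_j)\le1/4$. Choose $1=j_1<j_2<\cdots$ with $\sum_{j\ge j_n}\mu(V_j)\le4^{-n}$, and put $U_n=\bigcup_{j_n\le j<j_{n+1}}V_j$. Then $N\subseteq\limsup U_n$. Applying (1) and (2) to a thin 1-cover of $X$ shows that $X+N$ is null.

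**3-null ⇒ $\mathcal E$-additive.** It suffices to consider $E=\bigcup L_n$, an increasing union of closed null sets. Choose clopen $U_n\supseteq L_n$ with $\mu(U_n)\le4^{-n}$, so that $E\subseteq\liminf U_n$. Take a thin 3-cover of $X$, with its σ-compact set $F\supseteq X$. By (1) and (2), the σ-compact set $F+E$ is null, so it belongs to $\mathcal E$.

### Category

It suffices to consider $M=\bigcup L_n$, an increasing union of closed nowhere dense sets. For each $n$ and $l$ there is $h_n(l)>l$ such that every binary string of length $l$ has an extension of length $h_n(l)$ whose basic clopen set misses $L_n$. The same number works for every translate of $L_n$.

Define $a_n$ by applying $h_n$ to $a_{n-1}$ a total of $2^n$ times. Then, given any $2^n$ translates of $L_n$, every $(n-1)$-cylinder contains an $n$-cylinder missing them all.

An $n$-cylinder that misses $x+L_n$ also misses $x'+L_n$ whenever $x'$ has the same first $n$ blocks as $x$. So if $(C_n)$ is thin, every $(n-1)$-cylinder contains an $n$-cylinder missing $C_n+L_n$. Repeating this step, starting from any cylinder, produces a point of that cylinder outside $\limsup(C_n+L_n)$. By (1),
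$$(\limsup C_n)+M\text{ has empty interior.}\tag{3}$$

**4-null ⇒ strongly null.** Apply (3) to a thin 4-cover of $X$.

**3-null ⇒ $\mathcal M$-additive.** Apply (3) to a thin 3-cover of $X$. The σ-compact set $F+M\supseteq X+M$ has empty interior, so it is meager.

## 4. From additivity to dimension

We also write $\mu$ for the uniform probability measure on a finite group.

**Lemma 2.** *If $|I|$ is an odd multiple of $n\ge1$, there is $A\subseteq2^I$ with $\mu(A)=2^{-n}$ such that, for all $S,T\subseteq 2^I$,*
$$(S+A)\cap T=\emptyset\quad\Longrightarrow\quad |S|\,\mu(T)\le2^n.$$

*Proof.* Let $|I|=(2k+1)n$ and $q=2^n$. Identify the group $2^I$ with $\mathbb F_q^k\times\mathbb F_q^k\times\mathbb F_q$, and put
$$A=\{(u,v,u\cdot v):u,v\in\mathbb F_q^k\}.$$
Then $\mu(A)=1/q$. Let $t=(\alpha,\beta,\gamma)\ne0$. The point $(u,v,u\cdot v)$ lies in $t+A$ exactly when
$$\beta\cdot u+\alpha\cdot v=\gamma+\alpha\cdot\beta.$$
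This holds for a fraction $1/q$ of the pairs $(u,v)$ if $(\alpha,\beta)\ne0$, and for no pair otherwise. Thus $\mu(A\cap(t+A))\le\mu(A)^2$.

It follows that $\sum_{s\in S}1_{s+A}$ has mean $m=|S|/q$ and variance at most $m$. If this function vanishes on $T$, then $m^2\mu(T)\le m$, which gives the claim. ∎

For the rest of the section, put $w(n)=2^{2n+1}$. **Fix an arbitrary admissible partition**, and take sets $A_n\subseteq G_n$ from Lemma 2. By Lemma 1(c), it remains to find $w$-narrow covers of the right kinds.

**Lemma 3.** *Let $K\subseteq G$ be closed, with $\mu(K)\ge1/2$. There is a $w$-narrow sequence $(C_n)$ such that for every $x\in G$ some $z\in K$ satisfies*
$$x\in C_n\quad\text{or}\quad x_n+z_n\in A_n,\qquad\text{for every }n\ge1.$$

*Proof.* Call an $n$-cylinder *heavy* if $K$ has relative measure at least $2^{-n-1}$ in it. The 0-cylinder is heavy. Inside a heavy $(n-1)$-cylinder, the proportion $p$ of heavy $n$-cylinders satisfies $2^{-n}\le p+2^{-n-1}$. Hence $p\ge2^{-n-1}$.

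We choose $z_n$ recursively, as a function of $x_1,\dots,x_n$, keeping $[z_1,\dots,z_n]$ heavy. At step $n$, let
$$T=\{t\in G_n:[z_1,\dots,z_{n-1},t]\text{ is heavy}\},\qquad S=\{s\in G_n:(s+A_n)\cap T=\emptyset\}.$$
These sets depend only on $x_1,\dots,x_{n-1}$. Since $\mu(T)\ge2^{-n-1}$, Lemma 2 gives $|S|\le w(n)$.

- If $x_n\notin S$, let $z_n$ be the lexicographically first element of $(x_n+A_n)\cap T$.
- If $x_n\in S$, let $z_n$ be the first element of $T$.

Let $C_n$ be the set of $x$ for which the second case occurs. The bound on $|S|$ says that $(C_n)$ is $w$-narrow, and the required alternative holds by construction. Every cylinder around $z$ meets the closed set $K$, so $z\in K$. ∎

We test additivity on three sets:
$$
\begin{aligned}
N_0&=\{y:\ y_n\in A_n\text{ for infinitely many }n\},\\
E_0&=\{y:\ y_n\in A_n\text{ for almost all }n\},\\
M_0&=\{y:\ y_n\ne0\text{ for almost all }n\}.
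\end{aligned}
$$
By Borel–Cantelli, $N_0\in\mathcal N$. Its $F_\sigma$ subset $E_0$ therefore belongs to $\mathcal E$. The set $M_0$ is $F_\sigma$ with empty interior, so $M_0\in\mathcal M$.

**Corollary 4.** *Let $Y\subseteq G$.*

*(i) If $Y+N_0$ is null, then $Y\subseteq\liminf C_n$ for some $w$-narrow $(C_n)$.*

*(ii) If $Y+E_0$ is null, then $Y\subseteq\limsup C_n$ for some $w$-narrow $(C_n)$.*

*(iii) If $Y+M_0\ne G$, then $Y\subseteq\limsup C_n$ for some $w$-narrow $(C_n)$.*

*Proof.* For (i) and (ii), apply Lemma 3 to a closed set $K$ of measure at least $1/2$ that misses the null sum. Let $x\in Y$, and let $z\in K$ be the point given by the lemma. In (i) we have $x+z\notin N_0$, so $x\in C_n$ for almost all $n$. In (ii) we have $x+z\notin E_0$, so $x\in C_n$ for infinitely many $n$.

For (iii), pick $z\notin Y+M_0$ and put $C_n=\{x:x_n=z_n\}$. ∎

Parts (i) and (iii), with $Y=X$, prove **$\mathcal N$-additive ⇒ 1-null** and **strongly null ⇒ 4-null**. For the third column we first enlarge $X$ to a σ-compact set.

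**Lemma 5.** *Let $\mathcal J$ be $\mathcal M$ or $\mathcal E$. Let $B=\{y:y_n\in B_n\text{ for almost all }n\}$, where $\emptyset\ne B_n\subseteq G_n$. If $X+B\in\mathcal J$, then $F+B\in\mathcal J$ for some σ-compact $F\supseteq X$.*

*Proof.* Cover $X+B$ by closed sets $L_j\in\mathcal J$, $j\in\omega$. Let $P=\prod_n B_n$, a nonempty compact subset of $B$. For each $j$ and each cylinder $V$ meeting $P$, the set
$$F_{V,j}=\{x\in G:\ x+(P\cap V)\subseteq L_j\}$$
is closed. Let $F$ be the union of these countably many sets.

If $x\in X$, the closed sets $x+L_j$ cover $P$. By the Baire category theorem, one of them contains a nonempty set $P\cap V$. Thus $X\subseteq F$.

Let $Q$ be the countable group of eventually zero sequences. Every point of $B$ can be moved into any nonempty $P\cap V$ by changing finitely many blocks, so $B\subseteq(P\cap V)+Q$. Hence $F+B\subseteq\bigcup_j(L_j+Q)\in\mathcal J$. ∎

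**$\mathcal E$-additive ⇒ 3-null.** Lemma 5 gives a σ-compact $F\supseteq X$ with $F+E_0$ null. Corollary 4(ii), with $Y=F$, gives a $w$-narrow 3-cover of $X$.

**$\mathcal M$-additive ⇒ 3-null.** Lemma 5 gives a σ-compact $F\supseteq X$ with $F+M_0$ meager. Corollary 4(iii), with $Y=F$, gives a $w$-narrow 3-cover of $X$.

All the vertical equivalences are now proved, and the second row follows from the top row. This completes the proof of the Theorem. ∎

## 5. Two further consequences

**Sharp additivity.** Section 3 also proves the "sharp" forms of additivity in [Z1, Theorems 8.3 and 9.1]. If $X$ is $\mathcal J$-additive, where $\mathcal J\in\{\mathcal N,\mathcal M,\mathcal E\}$, then for each $B\in\mathcal J$ there is a σ-compact $F\supseteq X$ with $F+B\in\mathcal J$. For $\mathcal N$, take $F=\liminf C_n$. Conversely, suppose that for each meager $M$ some σ-compact $F\supseteq X$ satisfies $F+M\ne G$. Then $X$ is 3-null by Corollary 4(iii).

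**Pawlikowski's theorem.** If $X$ is 4-null, then (1) and (2) show that $X+E$ is null for every $E\in\mathcal E$. Corollary 4(ii) gives the converse. We thus recover the characterization in [P]: a set $X\subseteq 2^\omega$ is strongly null if and only if its sum with every closed null set is null.
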